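\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\gH}{\mathfrak{H}}
\newcommand{\gF}{\mathfrak{F}}
\newcommand{\gh}{\mathfrak{h}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cno}{c_{\rm n.o.}}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of quantitative enhanced binding]
{A short proof of quantitative enhanced binding for the
Pauli-Fierz operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the estimate of Barbaroux, Linde and
Vugalter on the amount by which a quantized radiation field lowers
the binding threshold of a particle. The proof yields an explicit
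bound for every value of the fine structure constant.
\end{abstract}

\maketitle

\section{Introduction}

A potential which is slightly too weak to bind a particle may bind
it once the particle is coupled to photons. Hiroshima and Spohn
\cite{HS} established this enhanced binding in the dipole
approximation. For the full Pauli-Fierz operator and small fine
structure constant $\alpha$, it was proved in \cite{HVV} without
spin and in \cite{CVV,CH} with spin. The shift of the binding
threshold vanishes as $\alpha\to0$ \cite{BV}. A lower bound of order
$\alpha$ on this shift was obtained for spinless particles in
\cite{CEH}. Barbaroux, Linde and Vugalter \cite{BLV} then proved such
a bound, with an explicit coefficient, for spin zero and one half.
Later, K\"onenberg and Matte \cite{KM} proved enhanced binding for
all $\alpha>0$ in qualitative form.

The proof in \cite{BLV} is built on the ground state of the
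self-energy operator at total momentum zero. It needs the existence
of this state, the fact that zero momentum minimizes the energy, and
a bound on the photon number. These inputs rest on a difficult
infrared analysis (see \cite{Chen,CVV}, and \cite{HaSi} for a later
approach to existence). It also needs expansions in $\alpha$ of the
self-energy and of the one-photon part of the ground state. In this
note we prove the theorem of \cite{BLV} without any of these
ingredients, and without decomposing with respect to the total
momentum.

We take an arbitrary approximate ground state $F$ of the self-energy
operator and use the trial function $(f+t\,Q\cdot\nabla f)F$. Here
$f$ is a real function of the particle position, $t$ is a number,
and $Q$ is a smeared transverse electric field. One double commutator
gives the energy of this function, and the spin term does not
contribute to it. When we average over the position and the
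orientation of the potential, the only term linear in $Q$ which
remains is a multiple of $\operatorname{div}Q=0$. The quadratic terms
are controlled by the field energy of $F$, which is
$\mathcal{O}(\alpha)$ because the kinetic energy is nonnegative.

Several ideas are borrowed. The correction proportional to
$\nabla f$ comes from \cite{HVV,CVV,BLV}. The weight in the definition
of $Q$ is taken from \cite{BLV}, as is the elementary
Lemma~\ref{lem:f}, which we prove again. Multiplying an approximate
ground state by $f$ and averaging over translations is the argument
of Griesemer, Lieb and Loss \cite[Theorem~3.1]{GLL}; it is the case
$t=0$ of ours. Minimizing sequences and rotation invariance were
applied to enhanced binding in \cite{KM}. Our multiplier linearizes
$f(x+tQ)$, and such a shift of the position by a field is the
classical Pauli-Fierz transformation, used in \cite{HS}. For the
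effective mass of the free particle, Futakuchi \cite{F} has recently
proved a nonperturbative lower bound similar in form to
\eqref{eq:main} below.

As a by-product, the coefficient of \cite{BLV} improves by a factor
of four. The bound also applies at $\alpha\approx1/137$, a case left
open there.

\section{Definitions and main result}

Let $\gF$ be the symmetric Fock space over
$\gh=L^2(\R^3)\otimes\C^2$, and let $H_f=\mathrm{d}\Gamma(|k|)$ be the
field energy. Scalar products are antilinear in the first argument.
For $h\in\gh$ we set $\phi(h)=a(h)+a^*(h)$, where
$[a(h),a^*(h')]=\bra h,h'\ket$. The vector potential is
\[
 A_j(x)=\phi(\rho_j),\qquad
 \rho_j(k,\nu)=\frac{\zeta(|k|)}{2\pi|k|^{1/2}}\,
 \varepsilon_{\nu,j}(k)\,e^{-ik\cdot x},\qquad j=1,2,3,
\]
and $B=\operatorname{curl}A$. The polarization vectors
$\varepsilon_1(k),\varepsilon_2(k)\in\R^3$ form an orthonormal basis
of $k^\perp$. The cutoff $\zeta\not\equiv0$ is a real, compactly
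supported $C^1$ function.

Let $g=0$ for a spinless particle and $g=1$ for spin one half. On
$\gH=L^2(\R^3;\C^{1+g}\otimes\gF)$, the self-energy operator and the
Pauli-Fierz operator are
\[
 T=\Pi^2+g\sqrt\alpha\,\sigma\cdot B+H_f-\cno\alpha,
 \qquad H=T+\lambda W(x).
\]
Here $\Pi=-i\nabla_x+\sqrt\alpha A(x)$, the components of $\sigma$
are the Pauli matrices, $\lambda\geq0$, and
$\cno=\sum_j\|\rho_j\|^2=\frac2\pi\int_0^\infty r\zeta(r)^2\dd r$ is
the normal ordering constant. We write
$\Sigma=\inf\operatorname{spec}T$.

The potential $W$ is real, has a nontrivial negative part, and
satisfies, for some $a,c,\delta>0$,
\begin{equation}\label{eq:W}
 W\in L^4_{\rm loc}(\R^3),\qquad
 |W(x)|\leq c(1+|x|)^{-2-\delta}\quad\text{for }|x|>a .
\end{equation}
In particular $W\in L^{3/2}\cap L^4$. We denote by $\lambda_0>0$ the
critical coupling constant of the Schr\"odinger operator:
$-\Delta+\lambda W$ has a negative eigenvalue exactly when
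$\lambda>\lambda_0$. As in \cite{BV}, the critical coupling constant
$\lambda_1$ of $H$ is the infimum of those $\lambda'\geq 0$ for which
$H$ has a ground state whenever $\lambda>\lambda'$.

We quote two general results on the model. Both hold for all
$\alpha>0$, for $g=0,1$, and for $W$ as in \eqref{eq:W}.
\begin{itemize}
\item[(A)] $T$ and $H$ are self-adjoint on the domain of
$-\Delta+H_f$, and essentially self-adjoint on each of its cores
\cite{Hi,HH}. For small $\alpha$ this follows from the Kato-Rellich
theorem.
\item[(B)] If $\inf\operatorname{spec}H<\Sigma$, then $H$ has a
ground state \cite[Theorem~2.1]{GLL}.
\end{itemize}
As in \cite{BLV}, the criterion (B) enters only in the last line of
the proof.

For a measurable function $v$ on $\R^3$ let
\[
 d_v=\frac1{2\pi}\Big(\iint\frac{|v(x)||v(y)|}{|x-y|^2}
 \dd x\dd y\Big)^{1/2}.
\]
If $v$ is spherically symmetric, $d_v$ stands instead for the minimum
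of this number and $\int_0^\infty r|v(r)|\dd r$. By the
Hardy-Littlewood-Sobolev inequality, $d_v$ is finite for
$v\in L^{3/2}$, hence for $W$, $W^2$ and $W_+=\max(W,0)$. We set
$C_W=\lambda_0^2(1+\lambda_0d_{W_+})d_{W^2}$ and define
$\eta,\beta>0$, which do not depend on $\alpha$, by
\begin{align*}
 \eta^2&=\frac1{6\pi^2}\int_{\R^3}
 \frac{\zeta(|k|)^2}{|k|\,(k^2+|k|+C_W)}\dd k,\\
 \beta^2&=\frac{4\cno}{6\pi^2}\int_{\R^3}
 \frac{\zeta(|k|)^2}{k^2\,(k^2+|k|+C_W)}\dd k .
\end{align*}

\begin{theorem}\label{thm:main}
Let $W$ satisfy \eqref{eq:W} and let $g\in\{0,1\}$. For every
$\alpha>0$,
\begin{equation}\label{eq:main}
 \lambda_1\leq\lambda_0
 \Big(1+\frac{4\alpha\eta^4}{(\eta+\beta\sqrt\alpha)^2}\Big)^{-1}.
\end{equation}
As $\alpha\to0$, the right hand side equals
$\lambda_0(1-4\alpha\eta^2+\mathcal{O}(\alpha^{3/2}))$. In particular,
\begin{equation}\label{eq:BLV}
 \lambda_1\leq\lambda_0
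 \big(1-\alpha\eta^2+\mathcal{O}(\alpha^{5/4})\big).
\end{equation}
\end{theorem}

\begin{remark}
Inequality \eqref{eq:BLV} is \cite[Theorem~2.1]{BLV}. The integral for
$\eta^2$ is misprinted there with $\zeta$ in place of $\zeta^2$.
Indeed, the proof in \cite{BLV} defines $\eta^2$ as the squared norm
of a function which is linear in $\zeta$. This agrees with the fact
that $H$ depends on $\alpha$ and $\zeta$ only through
$\sqrt\alpha\,\zeta$.
\end{remark}

\section{Proof of the main theorem}

The cases $g=0$ and $g=1$ are treated together. Let $\gF_N\subset\gF$
consist of the states with at most $N$ photons, all with $|k|\leq N$.
Operator identities are understood on
\[
 \cD=\bigcup_N C_0^\infty(\R^3;\C^{1+g}\otimes\gF_N).
\]
This space is a core for $-\Delta+H_f$. It is invariant under
$\nabla_x$, $H_f$, multiplication by smooth functions of $x$, and all
the fields which occur below.

We use the standard relations (see e.g.\ \cite[Lemma~1]{HH} and its
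proof)
\begin{gather}
 [\phi(h),\phi(h')]=2i\operatorname{Im}\bra h,h'\ket,\qquad
 [\phi(h),[H_f,\phi(h')]]=2\operatorname{Re}\bra h,|k|h'\ket,
 \label{eq:ccr}\\
 \|\phi(h)\psi\|\leq\|h\|\,\|\psi\|
 +2\,\big\||k|^{-1/2}h\big\|\,\|H_f^{1/2}\psi\|,\label{eq:field}\\
 \|\phi(h)^2\psi\|\leq
 8\big(\|h\|^2+\big\||k|^{-1/2}h\big\|^2\big)\|(H_f+1)\psi\| .
 \label{eq:field2}
\end{gather}
The matrix
$\sum_\nu\varepsilon_{\nu,i}\varepsilon_{\nu,j}=\delta_{ij}-k_ik_j/k^2$
is even in $k$ and has angular mean $\frac23\delta_{ij}$. Hence, for
real radial $w$ and all $x$,
\begin{equation}\label{eq:angular}
 \bra\rho_i,w\rho_j\ket=\delta_{ij}I(w),\qquad
 \bra\rho_i,k_lw\rho_j\ket=0,
\end{equation}
where $I(w)=\frac1{6\pi^2}\int\zeta(|k|)^2\,w\,|k|^{-1}\dd k$.

\subsection{Approximate ground states of the self-energy operator}

The first lemma contains all we need to know about the low-energy
states of $T$.

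\begin{lemma}\label{lem:F}
There are unit vectors $F_n\in\cD$ such that
\[
 \|(T-\Sigma)F_n\|\to0,\quad \sup_n\|H_fF_n\|<\infty,\quad
 \limsup_n\,\bra F_n,H_fF_n\ket\leq\cno\alpha .
\]
\end{lemma}

\begin{proof}
By (A), $\cD$ is a core for $T$, so it contains a sequence of unit
vectors with the first property. By (A) and the closed graph theorem,
$H_f$ is $T$-bounded, which gives the second.

The expectation of $T$ in the product of a particle state $\varphi$
and the vacuum is $\|\nabla\varphi\|^2$. Thus $\Sigma\leq0$. The
components of $A$ commute by \eqref{eq:ccr} and \eqref{eq:angular}, so
$\Pi^2+\sqrt\alpha\,\sigma\cdot B=(\sigma\cdot\Pi)^2\geq0$. Therefore
$H_f\leq T+\cno\alpha$ for both values of $g$, and the third property
follows.
\end{proof}

Put $u=(k^2+|k|+C_W)^{-1}$, so that $\eta^2=I(u)$ and
$\beta^2=4\cno I(u/|k|)$. We define
\[
 Q_j(x)=\phi(iu\rho_j),\qquad m=I(|k|u^2).
\]
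The derivatives with respect to $x$ are
$\partial_lQ_j=\phi(k_lu\rho_j)$ and
$\partial_lA_j=\phi(-ik_l\rho_j)$. By \eqref{eq:ccr} and
\eqref{eq:angular}, each $Q_i$ commutes with all $Q_j$,
$\partial_lQ_j$ and $\partial_lA_j$, and hence with $B$. The same
formulas and $k\cdot\varepsilon_\nu(k)=0$ give
\begin{equation}\label{eq:Q}
 i[A_l,Q_j]=-2\eta^2\delta_{lj},\qquad
 \tfrac12[Q_l,[H_f,Q_j]]=m\,\delta_{lj},\qquad
 \operatorname{div}Q=0 .
\end{equation}

\begin{lemma}\label{lem:rs}
After passing to a subsequence, the limits
\[
 r=\lim_n\frac13\sum_{j,l}\|(\partial_lQ_j)F_n\|^2,\qquad
 s=\lim_n\frac13\sum_j\|Q_jF_n\|^2
\]
exist, and $m+r+C_Ws\leq(\eta+\beta\sqrt\alpha)^2$.
\end{lemma}

\begin{proof}
Both sequences are bounded by \eqref{eq:field}, so they converge along
a subsequence. Let $h$ run over the nine functions
$3^{-1/2}k_lu\rho_j$ and the three functions $i(C_W/3)^{1/2}u\rho_j$.
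Then
\[
 \sum_h\|h\|^2=I\big((k^2+C_W)u^2\big)=\eta^2-m,\qquad
 \sum_h\big\||k|^{-1/2}h\big\|^2\leq I(u/|k|).
\]
By \eqref{eq:field}, the triangle inequality in $\R^{12}$ and
Lemma~\ref{lem:F},
\[
 (r+C_Ws)^{1/2}=\lim_n\Big(\sum_h\|\phi(h)F_n\|^2\Big)^{1/2}
 \leq(\eta^2-m)^{1/2}+\beta\sqrt\alpha .
\]
Squaring and adding $m$ proves the claim, since $m\geq0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We first choose the particle function. This is the step which produces
the constant $C_W$.

\begin{lemma}\label{lem:f}
Let $0\leq\lambda\leq\lambda_0<\mu$. There is a real $f\in H^2(\R^3)$
with $\|\nabla f\|=1$ and
\[
 \int Wf^2\leq-\frac1\mu,\qquad
 \|\Delta f\|^2+\lambda\int W|\nabla f|^2
 \leq\frac{\mu^2}{\lambda_0^2}\,C_W .
\]
\end{lemma}

\begin{proof}
For $v\in L^{3/2}$ we have the classical bound
\begin{equation}\label{eq:dv}
 \int|v||\psi|^2\leq d_v\|\nabla\psi\|^2,\qquad\psi\in H^1(\R^3).
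\end{equation}
Indeed, the best constant is the norm of the Birman-Schwinger operator,
whose kernel is $|v(x)|^{1/2}(4\pi|x-y|)^{-1}|v(y)|^{1/2}$. Its
Hilbert-Schmidt norm is half the first expression for $d_v$. For
spherically symmetric $v$, the Schur test with weight $|v|^{1/2}$ and
Newton's theorem also bound its norm by
$\sup_x\int|v(y)|(4\pi|x-y|)^{-1}\dd y\leq\int_0^\infty r|v(r)|\dd r$.

Let $f$ be a real eigenfunction of $-\Delta+\mu W$ with eigenvalue
$-E<0$, normalized by $\|\nabla f\|=1$. It lies in $H^2$ because
$W\in L^2$. We have $1+\mu\int Wf^2=-E\|f\|^2<0$, and by \eqref{eq:dv}
\begin{gather*}
 \|\Delta f\|^2\leq\|(-\Delta+E)f\|^2=\mu^2\|Wf\|^2\leq\mu^2d_{W^2},\\
 \lambda\int W|\nabla f|^2
 \leq\lambda_0d_{W_+}\sum_j\|\nabla\partial_jf\|^2
 =\lambda_0d_{W_+}\|\Delta f\|^2 .
\end{gather*}
The lemma follows.
\end{proof}

Now let $0\leq\lambda\leq\lambda_0$ and suppose that there is no
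binding, that is,
\begin{equation}\label{eq:nobind}
 T+\lambda W\geq\Sigma .
\end{equation}
We shall show that $\lambda$ is at most the right hand side of
\eqref{eq:main}.

For a motion $\gamma x=Rx+y$ with $R\in SO(3)$ and $y\in\R^3$, write
$v_\gamma=v\circ\gamma$. The operator $T$ is Euclidean invariant.
Explicitly, it commutes with the unitary operator which substitutes
$\gamma x$ for $x$, rotates the spin by $R^{-1}$, and acts on each
photon, viewed as a transverse vector field, by
$h(k)\mapsto e^{iRk\cdot y}R^{-1}h(Rk)$. This unitary operator
transforms $W$ into $W_\gamma$. Hence \eqref{eq:nobind} implies
$T+\lambda W_\gamma\geq\Sigma$ for every $\gamma$.

\medskip\noindent\emph{Step 1: the trial function.}
Fix $t\in\R$ and a real $f\in C_0^\infty(\R^3)$. Our trial function is
$GF_n\in\cD$, where $G$ is the symmetric operator
\[
 G=f_\gamma+t\sum_j(\partial_jf_\gamma)\,Q_j .
\]
With $\kappa=2t\sqrt\alpha\,\eta^2$, the first relation in
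\eqref{eq:Q} gives
\begin{equation}\label{eq:Gl}
 G_l:=i[\Pi_l,G]=(1-\kappa)\,\partial_lf_\gamma
 +t\sum_j(\partial_l\partial_jf_\gamma)\,Q_j
 +t\sum_j(\partial_jf_\gamma)\,\partial_lQ_j .
\end{equation}
The factor $1-\kappa$ is the source of the gain in energy. Since $G$
commutes with $G_l$, we have $[G,[\Pi_l^2,G]]=2G_l^2$. Moreover $G$
commutes with $\sigma\cdot B$, and
$[G,[H_f,G]]=2t^2m|\nabla f_\gamma|^2$ by \eqref{eq:Q}. We insert this
into the identity $2GSG=G^2S+SG^2+[G,[S,G]]$, familiar from the IMS
localization formula, with $S=T-\Sigma$. The result is
\begin{equation}\label{eq:ims}
\begin{split}
 0&\leq\bra GF_n,(T-\Sigma+\lambda W_\gamma)GF_n\ket\\
 &=\operatorname{Re}\bra G^2F_n,(T-\Sigma)F_n\ket\\
 &\quad+\Big\bra F_n,\Big(\sum_lG_l^2+t^2m|\nabla f_\gamma|^2
 +\lambda W_\gamma G^2\Big)F_n\Big\ket .
\end{split}
\end{equation}

\medskip\noindent\emph{Step 2: averaging.}
We integrate \eqref{eq:ims} with respect to
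$\mathrm{d}\gamma=\mathrm{d}y\dd R$, where $\mathrm{d}R$ is the
normalized Haar measure. After expanding the squares, the right hand
side is a finite sum of terms $\int b_\gamma(x)\omega(x)\dd x$, where
$\omega\in C_0^\infty$ does not depend on $\gamma$ and
$\sup_x\int|b_\gamma(x)|\dd\gamma<\infty$. By Fubini's theorem we may
therefore integrate the coefficients $b_\gamma(x)$ at fixed $x$.

The $y$-integral turns these coefficients into constant tensors. The
$R$-integral then replaces a vector by zero and a matrix $M$ by
$\frac13(\operatorname{tr}M)\delta_{ij}$. Thus, for $V=1$ and $V=W$,
\begin{gather*}
 \int V_\gamma f_\gamma\,\partial_jf_\gamma\dd\gamma=0,\qquad
 \int V_\gamma\,\partial_if_\gamma\,\partial_jf_\gamma\dd\gamma
 =\frac{\delta_{ij}}3\int V|\nabla f|^2,\\
 \sum_l\int\partial_l\partial_if_\gamma\;\partial_l\partial_jf_\gamma
 \dd\gamma=\frac{\delta_{ij}}3\|\Delta f\|^2,\qquad
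 \int\partial_if_\gamma\;\partial_l\partial_jf_\gamma\dd\gamma=0 .
\end{gather*}
The last formula holds because three integrations by parts turn
$\int\partial_if\,\partial_l\partial_jf$ into its negative. Writing
$Q^2=\sum_jQ_j^2$, we obtain
\begin{equation}\label{eq:av1}
 \int V_\gamma G^2\dd\gamma
 =\int Vf^2+\frac{t^2}3\,Q^2\int V|\nabla f|^2
\end{equation}
and, from \eqref{eq:Gl},
\begin{equation}\label{eq:av2}
\begin{split}
 \sum_l\int G_l^2\dd\gamma
 &=\Big((1-\kappa)^2+\frac{t^2}3\sum_{j,l}(\partial_lQ_j)^2\Big)
 \|\nabla f\|^2+\frac{t^2}3\,Q^2\|\Delta f\|^2\\
 &\quad+\frac{2t(1-\kappa)}3\,\|\nabla f\|^2\operatorname{div}Q .
\end{split}
\end{equation}
The last term vanishes by \eqref{eq:Q}.

By \eqref{eq:av1} with $V=1$, the first term on the right of
\eqref{eq:ims} integrates to
\[
 \operatorname{Re}\big\bra\big(\|f\|^2
 +\tfrac{t^2}3\|\nabla f\|^2Q^2\big)F_n,(T-\Sigma)F_n\big\ket .
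\]
This tends to zero by \eqref{eq:field2} and Lemma~\ref{lem:F}. Letting
$n\to\infty$ in the remaining terms, we find
\begin{equation}\label{eq:key}
\begin{split}
 0\leq{}&\big((1-\kappa)^2+t^2(m+r)\big)\|\nabla f\|^2
 +\lambda\int Wf^2\\
 &+t^2s\Big(\|\Delta f\|^2+\lambda\int W|\nabla f|^2\Big).
\end{split}
\end{equation}
The numbers $r,s\geq0$ do not depend on $f$ or $t$. By \eqref{eq:dv},
the right hand side is continuous in $f\in H^2$, so \eqref{eq:key}
holds for every real $f\in H^2(\R^3)$.

\medskip\noindent\emph{Step 3: conclusion.}
We insert the function of Lemma~\ref{lem:f} into \eqref{eq:key} and let
$\mu\downarrow\lambda_0$. Together with Lemma~\ref{lem:rs} this gives,
for all $t\in\R$,
\[
 \frac\lambda{\lambda_0}\leq(1-\kappa)^2+t^2(m+r+C_Ws)
 \leq(1-2t\sqrt\alpha\,\eta^2)^2+t^2(\eta+\beta\sqrt\alpha)^2 .
\]
The minimum of the right hand side over $t$ is
\[
 \vartheta=\Big(1+\frac{4\alpha\eta^4}{(\eta+\beta\sqrt\alpha)^2}
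 \Big)^{-1}<1 .
\]
Hence \eqref{eq:nobind} fails for
$\vartheta\lambda_0<\lambda\leq\lambda_0$, and for each such $\lambda$
there is a $\Psi$ with $\bra\Psi,(T-\Sigma+\lambda W)\Psi\ket<0$. Since
$T\geq\Sigma$, we have $\bra\Psi,W\Psi\ket<0$, so the inequality
persists when $\lambda$ is increased. Thus
$\inf\operatorname{spec}H<\Sigma$ for all $\lambda>\vartheta\lambda_0$,
and (B) yields $\lambda_1\leq\vartheta\lambda_0$. \qed

\end{document}
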